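# Minimum Spanning Forests under Multiple Vertex Failures: Oracles and Labeling Schemes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study compact representations of the minimum spanning forest (MSF) of a weighted $n$-vertex graph $G$ after a set $F$ of at most $f$ vertices fails. Efficient exact solutions are known for one vertex failure, for many edge failures, and for unweighted connectivity questions. To our knowledge, none was known for the MSF under two or more vertex failures. We give deterministic solutions for every $f$:

- **MSF Oracles.** For $f=O(\log n)$, an oracle with $\tilde O(n)$ space and near-linear preprocessing time returns the exact weight of the MSF of $G-F$ in $\tilde O(2^{|F|})$ time. It also lists the replacement edges within the same time per edge. Exponential dependence on $|F|$ is necessary under the Orthogonal Vectors Hypothesis.
- **Bottleneck Labels.** Labels of $\tilde O(f^3)$ bits determine the heaviest edge on the path between any two vertices in the MSF of $G-F$.
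- **MSF Weight Labels.** Labels of $\tilde O(f^3n^{1-1/f})$ bits determine the exact MSF weight of $G-F$. For polylogarithmic $f$, this length is optimal up to polylogarithmic factors.

All three results rest on a single low-degree hierarchy that is valid for all weight thresholds of $G$ simultaneously.

## 1 Introduction

The question of how a minimum spanning tree reacts to the loss of a vertex goes back to Chin and Houck [CH78]. Nardelli, Proietti and Widmayer [NPW04] compute the replacement edges for all single vertex failures in $O(m\,\alpha(m,n))$ time, where $m$ is the number of edges. We consider several simultaneous failures.

**Problem 1.1 (Vertex-Failure MSF Data Structure).** Preprocess a weighted undirected graph $G=(V,E)$ and an integer $f\ge1$ to answer the following queries for any $F\subseteq V$ with $|F|\le f$.

- *Weight:* return the weight $W(F)$ of $\mathrm{MSF}(G-F)$.
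- *Replacement:* list the edges of $\mathrm{MSF}(G-F)$ that are not in $\mathrm{MSF}(G)$.
- *Bottleneck:* given $s,s'\notin F$, return the heaviest edge on the $s$–$s'$ path of $\mathrm{MSF}(G-F)$, or report that there is no such path.

A bottleneck query on the ends of an edge also decides whether that edge is in $\mathrm{MSF}(G-F)$. An *oracle* is a centralized data structure. A *labeling scheme* assigns a bit string to each vertex, and must answer from the labels of the vertices named in the query.

For *edge* failures the problem is well understood. Bilò, Gualà, Leucci and Proietti [BGLP16] handle $k$ edge updates in $O(k^2\log^2 n)$ time with $O(m\log^2n)$ space. They use the fact that $k$ updates change only $O(k)$ forest edges. One failed vertex can already force $\Omega(n)$ changes, and treating it as a set of failed edges costs time polynomial in its degree.

For *unweighted* graphs, vertex failures are also well understood. Pairwise connectivity has near-optimal oracles [DP20, LS22, LW24, BFSW26] and short labels [PPP24, LPS25], of $\tilde O(f^2)$ bits in the recent deterministic scheme of Long [Lon26]. (The notation $\tilde O$ hides factors polylogarithmic in $n$.) Jiang, Parter and Petruschka [JPP25] decide whether $G-F$ is connected, both by oracles and by labels. Kosinas [Kos25] gives an oracle that counts the components of $G-F$.

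These structures extend to weighted graphs by keeping one copy for each weight threshold. A logarithmic number of copies gives approximate answers, but exact answers may need $\Omega(n)$ copies. The compact vertex-failure distance oracles of [DGR21, Lon26] are approximate as well. We know of no earlier exact solution to Problem 1.1 with near-linear space and sublinear query time, even for $f=2$.

**Our Contribution.** We solve Problem 1.1 exactly. For $f=O(\log n)$, our bounds match those known for the unweighted special cases up to polylogarithmic factors.

**MSF Oracles.** Our main result is the following.

**Theorem 1.2 (MSF Oracles).** *For every $f\ge1$ there is a deterministic oracle for Problem 1.1 with:*

- *$\tilde O(f^3n)$ space and $\tilde O(f^2m+f^3n)$ preprocessing time,*
- *$\tilde O(2^{|F|}+f^4)$ time for a weight query,*
- *$\tilde O((k+1)2^{|F|}+f^4)$ time for a replacement query that lists $k$ edges, and*
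- *$\tilde O(f^4)$ time for a bottleneck query.*

With unit weights, $W(F)$ equals $n-|F|$ minus the number of components of $G-F$. Lower bounds for deciding whether $F$ is a vertex cut therefore apply to weight queries.

- *Space.* For $2\le f\le n/4$, any such oracle needs $\Omega(fn\log(n/f))$ bits [JPP25]. So for $f=O(\log n)$, our space is optimal up to polylogarithmic factors.
- *Query time.* Assume the Orthogonal Vectors Hypothesis. For every $\varepsilon>0$ there is a $c$ such that, for $f=c\log n$, no oracle has $O(n^{2-\varepsilon})$ preprocessing time and $O(n^{1-\varepsilon})$ query time, even on graphs with $\tilde O(n)$ edges [LS22, JPP25]. So $2^{|F|}$ cannot be improved to $2^{o(|F|)}$ in Theorem 1.2.

**Labeling Schemes.** Bottleneck queries can be answered from very short labels.

**Theorem 1.3 (Bottleneck Labels).** *There is a deterministic labeling scheme with labels of $\tilde O(f^3)$ bits that answers a bottleneck query from the labels of $F\cup\{s,s'\}$.*

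This is only a factor $\tilde O(f)$ longer than the labels of [Lon26], which report whether $s$ and $s'$ are connected. Weight queries need longer labels, since deciding whether $F$ is a vertex cut already requires $\Omega(n^{1-1/f}/f)$ bits [LPS25]. We match that bound up to $\mathrm{poly}(f,\log n)$ factors.

**Theorem 1.4 (MSF Weight Labels).** *There is a deterministic labeling scheme with labels of $\tilde O(f^3n^{1-1/f})$ bits that determines $W(F)$ from the labels of any nonempty set $F$ of at most $f$ vertices.*

We have not optimized the powers of $f$ or of $\log n$.

**Technical Overview.** Insert the edges in order of weight and regard the order as time. Then $W(F)$ is a weighted sum of the number of components of $G-F$ over all times, as in [CRT05]. We need to evaluate this sum without visiting each time.

We first build one low-degree hierarchy, in the sense of Duan and Pettie [DP20], that is valid at all times. It gives each $F$ a set $Z$ of $O(|F|\log n)$ vertices with the following property. At every time, each component of $G-F$ either meets $Z$ or belongs to a near-linear family of sets that does not depend on $F$.

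Components of the second kind are handled by a table indexed by their neighbor sets, as in the unweighted oracles of [JPP25, Kos25]. We sum this table over time in advance. Components of the first kind merge fewer than $|Z|$ times, and bottleneck queries locate the merges.

For bottleneck queries, we cut the forests of the hierarchy into canonical pieces and record the earliest connections between pieces. We then sparsify these connections so that each piece stores few of them. The main difficulty is that the sparsifier may reroute a connection through pieces that the query never sees. A double induction, on levels and on piece depths, shows that no connection is lost.

**Organization.** Section 2 contains preliminaries, and Section 3 builds the hierarchy. Sections 4, 5 and 6 prove Theorems 1.3, 1.2 and 1.4, respectively.

## 2 Preliminaries

We assume $n\ge2$, $f\le n$, and that weights are $O(\log n)$-bit integers. Sort the edges by weight as $e_1,\dots,e_m$, breaking ties arbitrarily. All minimum spanning forests of subgraphs of $G$ refer to this order.

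For $H\subseteq G$ and a *time* $t\in\{0,\dots,m\}$, let $H^t$ be the graph on $V(H)$ formed by the edges of $H$ among $e_1,\dots,e_t$. Let $\beta_H(u,v)$ be the first time at which $u$ and $v$ are connected in $H^t$, or $\infty$ if there is none. For distinct $s,s'$, the answer to a bottleneck query is $e_t$ with $t=\beta_{G-F}(s,s')$. Whenever we store a time $t\in\{1,\dots,m\}$, we also store $e_t$ and its weight.

We use two deterministic dynamic data structures.

- A spanning forest of a graph can be maintained under edge insertions and deletions in $O(\log^2n)$ amortized time, with $O(1)$ forest edges changing per update [HLT01].
- A forest with marked vertices can be maintained under links, cuts and markings in $O(\log n)$ time per operation. Within the same time, one can find a nearest marked vertex or the next vertex on a tree path [AHLT05].

The next lemma combines hit-and-miss hashing [KP21] with the method of taking a union of forests over many subgraphs, as in [DK11].

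**Lemma 2.1 (Sparsification).** *Let $\Gamma$ be a multigraph in which each edge has a value and a color. Suppose the vertices and colors are distinct integers in $[1,N]$, where $N=\mathrm{poly}(n)$, and let $1\le k\le \mathrm{poly}(n)$. In $\tilde O(k(|E(\Gamma)|+1))$ time one can compute a subgraph $\Gamma'$, oriented with out-degree $\tilde O(k^3)$, with the following property.*

*Let $\Phi$ be any set of at most $k$ vertices and colors. Say that an edge avoids $\Phi$ if its ends and its color are outside $\Phi$. If an edge $ab$ of $\Gamma$ avoids $\Phi$, then $\Gamma'$ has an $a$–$b$ path whose edges avoid $\Phi$ and have value at most that of $ab$.*

*Proof.* Take the first $\lfloor3k\log_2N\rfloor+1$ primes, each of which is $\tilde O(k)$. For each such prime $q$, group the edges by the residues modulo $q$ of their two ends (as an unordered pair) and of their color. Compute a minimum spanning forest of each group, and orient its trees towards arbitrary roots. Let $\Gamma'$ be the union of these forests. A vertex occurs in at most $q^2$ groups for each $q$, which gives the out-degree bound.

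Suppose $ab$ has color $\nu$ and avoids $\Phi$. The integer $\prod_{z\in\Phi}|z-a|\,|z-b|\,|z-\nu|$ is positive and at most $N^{3k}$, so one of our primes does not divide it. For this prime, every edge in the group of $ab$ avoids $\Phi$. The forest of that group contains the required path. ∎

## 3 A Low-Degree Hierarchy for All Thresholds

### 3.1 Construction

Given levels $\ell:V\to\{0,\dots,L-1\}$, let $V_i$ and $V_{\le i}$ be the sets of vertices of level $i$ and of level at most $i$. Given forests $T_0,\dots,T_{L-1}$ in $G$, define
$$Y_i=E(T_0)\cup\dots\cup E(T_i),\qquad H_i=\big(V,\;E(G[V_{\le i}])\cup Y_i\big),\qquad Y=Y_{L-1}.$$

**Theorem 3.1.** *In $\tilde O(m+n)$ time one can compute levels and forests with $L=O(\log n)$ and $V_i\subseteq V(T_i)$ such that:*

1. *(Low degree) Every vertex is incident to at most $6L$ edges of $Y$.*
2. *(Spanning) For all $i$ and $t$, any two vertices of $V_i$ that are connected in $H_i^t$ are connected in $T_i^t$.*

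We grow each forest by greedily adding linking paths, as Bhattacharya, Farokhnejad, Saranurak and Wang [BFSW26] do for unweighted graphs. We make two changes. Paths are added in time order, which gives the spanning property for every $t$. Also, the edges of earlier forests always remain available, which gives the property for $H_i$ and not only for $G[V_{\le i}]$. Section 4 needs this stronger form.

*Proof.* Set $B_0=V$ and $Y_{-1}=\emptyset$. Round $i$ receives $B_i\neq\emptyset$ and produces $T_i$ and $B_{i+1}$.

The round starts with the edgeless forest $T$ on $B_i$, a zero counter at each vertex, and $B=\emptyset$. It scans $e_1,\dots,e_m$. Throughout, let $J$ be the graph on $V$ formed by the scanned edges that are in $Y_{i-1}$, or are in $T$, or have no end in $B$. We maintain this invariant:

> Each component of $J$ contains at most one tree of $T$.

If $e_t\notin Y_{i-1}$ and $e_t$ has an end in $B$, we skip it. Otherwise it enters $J$. If it joins two components of $J$ that both contain a tree of $T$, we do the following.

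1. Extend $e_t$ within these two components to a path that joins the two trees and has no interior vertex in $T$. Add this path to $T$.
2. Increase the counters of the two ends of the path.
3. Put any vertex whose counter reaches $4$ into $B$.

Enlarging $B$ only deletes edges outside $T$ from $J$, so the invariant is preserved. At the end of the scan, set $T_i=T$ and $B_{i+1}=B$.

*Number of rounds.* Each path merges two trees, so at most $|B_i|-1$ paths are added. Hence $|B_{i+1}|\le 2(|B_i|-1)/4<|B_i|/2$, and $B_L=\emptyset$ for some $L=O(\log n)$. Define $\ell(v)=\max\{i:v\in B_i\}$. Then $V_i\subseteq B_i$ and $V_{\le i}\cap B_{i+1}=\emptyset$.

*Low degree.* In round $i$, a vertex is interior to at most one added path. It is an end of at most four added paths before it enters $B$. After that, every edge it gains in $T$ belongs to $Y_{i-1}$. So each round adds at most six edges of $Y$ at each vertex.

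*Spanning.* We claim that $H_i^t\subseteq J$ after $e_t$ is processed. This is clear for edges of $Y_{i-1}$, and for edges inside $V_{\le i}$, which have no end in $B_{i+1}$. An edge of $T_i^t$ is in $J$ at the end of the round. Since an edge that is skipped or deleted never returns to $J$, it is also in $J$ after step $t$. This proves the claim.

By the invariant, two vertices of $V_i$ that are connected in $H_i^t$ lie in one tree of $T$ after step $t$. That tree is contained in $T_i^t$.

*Running time.* Maintain a spanning forest of $J$ with the vertices of $T$ marked. To extend $e_t$, walk from each of its ends to a nearest marked vertex. In one round, each edge enters and leaves $J$ at most once, and the added paths have total length less than $n$. ∎

### 3.2 Clusters and Links

An *$i$-component at time $t$* is a connected component $R$ of $H_i^t$. We regard $i$ and $t$ as part of $R$. Its *closure* $\overline R$ consists of $R$ and all $G^t$-neighbors of $R\cap V_{\le i}$. Its *boundary* is $\partial R=\overline R\setminus V_{\le i}$. Note that $R$ itself may contain boundary vertices. Since $G[V_{\le i}]\subseteq H_i$ and the graphs $H_i$ are nested, we have:

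- **(C1)** $\overline R\cap V_{\le i}\subseteq R$.
- **(C2)** If $j\ge i$, $t'\ge t$, and $R'$ is the $j$-component at time $t'$ that contains $R$, then $\overline R\subseteq\overline{R'}$.

An $i$-component that meets $V_i$ is a *cluster of level $i$*. The *own cluster* $K_t(v)$ of a vertex $v$ is the $\ell(v)$-component at time $t$ that contains $v$.

The *anchor* $\alpha_i(x)$ of a vertex $x$ is a vertex $y\in V_i$ that minimizes $\beta_{H_i}(x,y)$. It is undefined if $x$ is not connected to $V_i$ in $H_i$. Theorem 3.1 gives:

- **(C3)** If $x$ lies in a level-$i$ cluster $K$ at time $t$, then every vertex of $K\cap V_i$ is connected to $\alpha_i(x)$ in $T_i^t$.

**The Sweep.** For each level $i$, we scan the edges and maintain the $i$-components. An edge causes at most one of two events:

- a *merge* of two components, which unites their boundaries;
- an *attachment*, which adds one vertex to the boundary of one component. This happens when the edge is outside $H_i$ and has exactly one end in $V_{\le i}$.

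Every component has a *name* $(i,y)$, where $y$ is one of its vertices. In a merge, the vertices of the smaller component *acquire* the name of the larger one. Each vertex acquires its initial name at time $0$, and acquires $O(\log n)$ names per level.

Every component $R$ also keeps a *sample* $\sigma(R)\subseteq\partial R$ of size $\min\{f+1,|\partial R|\}$. After an event, the new sample can be chosen from the old samples and the attached vertex, if there is one.

**Histories.** The *history* of a vertex $x$ records, for each level $i$:

- the names acquired by $x$, with their times;
- the first time at which its $i$-component is a cluster;
- the first $f+1$ vertices to enter the boundary of its $i$-component, with their times (ties are broken arbitrarily).

A history has $\tilde O(f)$ bits. To compute the last item, whenever a boundary of size at most $f$ grows, we extend the lists of all vertices of that component, using the other sample or the attached vertex. Each list is extended at most $f+1$ times. Anchors are assigned when a component first merges with a cluster.

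**Links.** A *link* is a pair of vertices with a time and a name. There are three kinds:

- For each vertex $u$, there is a *trivial link* $(u,u)$ with time $0$ and the special name $\bot$.
- For each edge $e_t=(u,v)$, there is a link $(u,v)$ with time $t$ and name $\bot$.
- A merge of $R_1$ and $R_2$ creates the links $\sigma(R_1)\times\sigma(R_2)$. An attachment of $z$ to $R$ creates the links $\sigma(R)\times\{z\}$. These links get the time of the event and the name of the resulting component.

Links of the third kind are an incremental version of the shortcut edges of [DP20]. There are $\tilde O(fm+f^2n)$ links, and all sweeps together take $\tilde O(fm+f^2n)$ time.

Given $F$, say that a name is *hit by time $t$* if some vertex of $F$ has acquired it by time $t$. The name $\bot$ is never hit. Only $\tilde O(f)$ names are ever hit.

**Lemma 3.2.** *Let $|F|\le f$.*

- *(a) Suppose a link has time $t$, its ends are outside $F$, and its name is not hit by time $t$. Then its ends are connected in $G^t-F$.*
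- *(b) Let $R$ be an $i$-component at time $t$ with $R\cap F=\emptyset$. Then $\partial R\setminus F$ is connected by links that have both ends in $\partial R\setminus F$, time at most $t$, and names not hit by time $t$.*
- *(c) Let $(u,v)$ be a link of time at most $t$, let $j\ge\ell(u)$, and let $R$ be the $j$-component at time $t$ that contains $u$. Then $v\in\overline R$.*

*Proof.* Parts (a) and (c) are immediate for links named $\bot$. Any other link has both ends in $\partial R_0$, where $R_0$ is the component resulting from the event that created the link.

(a) All vertices of $R_0$ have acquired its name, so $R_0\cap F=\emptyset$. Moreover, $R_0$ is connected in $G^t$, and each end of the link is in $R_0$ or adjacent to it.

(b) We use induction over the events that formed $R$. Initially a boundary has at most one vertex. A merge unites two boundaries, each of which is connected outside $F$ by induction. If both contain a vertex outside $F$, then so do both samples, and a new link joins them. Attachments are handled in the same way.

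Every link used has a name $(i,y)$ with $y\in R$. Any vertex that acquired this name by time $t$ lies in $R$, so the name is not hit by time $t$.

(c) The level of $R_0$ is less than $\ell(u)\le j$. Let $R'$ be the $j$-component at time $t$ that contains $R_0$. By (C2), $u,v\in\overline{R'}$. By (C1), $u\in R'$, so $R'=R$. ∎

## 4 Bottleneck Labels

We prove the following statement. Theorem 1.3 is the case $Q=F\cup\{s,s'\}$.

**Theorem 4.1.** *Labels of $\tilde O(f^3)$ bits can be computed in $\tilde O(f^2m+f^3n)$ total time so that the following holds. Given $F\subseteq Q\subseteq V$ with $|F|\le f$, and the labels of $Q$, one can compute $\beta_{G-F}(s,s')$ for all $s,s'\in Q\setminus F$ in $\tilde O(f^3|Q|+|Q|^2)$ time.*

### 4.1 Constructing the Labels

**Pieces and Tokens.** We decompose each tree of each $T_i$ into *pieces*. The whole tree is a piece of depth $0$. A piece $X$ with more than one vertex is split at a centroid $z$, and its children are $\{z\}$ and the components of $X-z$. Pieces are connected, have depth $O(\log n)$, and have at most $6L+1$ children each.

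The *port* of a singleton piece is its vertex. The ports of any other piece $X$ are its vertices that have a $T_i$-neighbor outside $X$. Such a neighbor is the centroid of an ancestor of $X$, and each centroid outside $X$ has at most one neighbor in $X$. Thus a piece has $O(\log n)$ ports.

A *token* of level $i$ is a pair $(X,p)$, where $X$ is a piece of $T_i$ and $p$ is a port of $X$. Its depth is the depth of $X$, and its *type* is its level together with its depth. Let $\langle u\rangle$ denote the token $(\{u\},u)$ of level $\ell(u)$.

A vertex $y$ of $T_i$ *sees* the pieces of $T_i$ that contain $y$, the children of these pieces, and all their tokens. It sees $\tilde O(1)$ tokens.

**The Token Graph.** We define a multigraph $\Gamma$ on the tokens. Consider a link $(u,v)$ with time $t$ and name $\nu$. For every two distinct tokens $a=(X,p)$ of level $\ell(u)$ and $b=(X',p')$ of level $\ell(v)$ with $u\in X$ and $v\in X'$, add an edge $ab$ with color $\nu$ and value
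$$\max\{\beta_{T_{\ell(u)}}(u,p),\ t,\ \beta_{T_{\ell(v)}}(v,p')\}.$$
Each link creates $\tilde O(1)$ edges. The required values of $\beta_{T_i}$ are found by traversing each piece from each of its ports.

Call a token *clean* if its piece avoids $F$. Fix $k=\tilde O(f)$ so that, for every $F$, the tokens that are not clean and the names that are hit number at most $k$ in total.

Partition the edges of $\Gamma$ into *parts* according to the unordered pair of types of their ends. Apply Lemma 2.1 to each part, and let $\Gamma'$ be the union of the results. There are $\tilde O(1)$ parts, so $\Gamma'$ has out-degree $\tilde O(f^3)$. It is computed in $\tilde O(f^2m+f^3n)$ time.

**The Labels.** The label of $x$ stores:

1. the history of $x$ and the identifier of $\langle x\rangle$;
2. the identifiers of all tokens whose piece contains $x$;
3. for each $i$, every level-$i$ token seen by $x$ or by $\alpha_i(x)$, together with its out-edges in $\Gamma'$.

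Each edge is stored with its ends, its value, and the time and name of its link. The label has $\tilde O(f^3)$ bits.

### 4.2 Answering Queries

A token is *active* if it is clean and appears in item 3 of a label of $Q$. Cleanness is tested using item 2 of the labels of $F$.

The *query graph* $\Gamma_Q$ has the active tokens as its vertices. It contains each edge of $\Gamma'$ between active tokens whose name is not hit by the time of its link. All these edges appear in the labels of $Q$, and the condition on names is tested using the histories of $F$.

Let $\Gamma_Q^t$ consist of the edges of value at most $t$. For $s,s'\in Q\setminus F$, the tokens $\langle s\rangle$ and $\langle s'\rangle$ are active. We return the least $t$ for which they are connected in $\Gamma_Q^t$. One minimum spanning forest of $\Gamma_Q$ gives all the answers within the stated time.

**Soundness.** Consider an edge of $\Gamma_Q^t$ between $(X,p)$ and $(X',p')$ that comes from a link $(u,v)$. The tree paths from $p$ to $u$ and from $v$ to $p'$ lie in $G^t$ and stay inside the clean pieces $X$ and $X'$. By Lemma 3.2(a), $u$ and $v$ are connected in $G^t-F$. Hence so are $p$ and $p'$. It follows that if $\langle s\rangle$ and $\langle s'\rangle$ are connected in $\Gamma^t_Q$, then $s$ and $s'$ are connected in $G^t-F$.

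### 4.3 Completeness

Fix a time $t$. In this subsection all components and clusters are taken at time $t$. Write $a\sim b$ if the tokens $a$ and $b$ are connected in $\Gamma_Q^t$. A link is *usable* if its time is at most $t$ and its name is not hit by time $t$.

A cluster is *affected* if it meets $Q$, and a vertex is affected if its own cluster is. For an unaffected vertex $u$, let $K^*(u)$ be the unaffected cluster of highest level that contains $u$. Its level is at least $\ell(u)$, and it depends only on $K_t(u)$.

**Lemma 4.2.** *Let $K=K^*(u)$ have level $j$. Then all vertices of $K\cap V_{\le j}$ are unaffected, and all vertices of $\partial K$ are affected.*

*Proof.* The own cluster of a vertex of $K\cap V_{\le j}$ is contained in $K$, so it avoids $Q$. Now let $h\in\partial K$. By (C2) and (C1), the $\ell(h)$-component containing $K$ also contains $h$, so it equals $K_t(h)$. This cluster contains $u$ and has level above $j$. By the choice of $K$, it is affected. ∎

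A level-$i$ token $(X,p)$ *serves* $u$ if $u\in X\cap V_i$ and $\beta_{T_i}(u,p)\le t$. Since $T_i\subseteq H_i$, all vertices served by one token have the same own cluster. Call a token *affected* if it serves an affected vertex. Note that if an edge of $\Gamma$ has value at most $t$, then its two tokens serve the two ends of its link.

**Lemma 4.3 (Lifting).** *For every clean affected token $c$, there is an active token $\hat c$ of the same level that serves every vertex served by $c$. If $c$ is active then $\hat c=c$, and otherwise $\hat c$ has smaller depth than $c$.*

*Proof.* Suppose $c=(X,p)$ has level $i$ and is not active. Let $u$ be a vertex that it serves. Choose $x\in Q\cap K_t(u)$, and put $y=\alpha_i(x)$. By (C3), $u$ and $y$ are connected in $T_i^t$.

Let $M=\{y\}\cup(F\cap V(T_i))$. Since $c$ is clean but not active, no vertex of $M$ sees $X$. The whole tree is seen by $y$, so $X$ has a parent, and this parent avoids $M$.

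Let $\hat X$ be the highest ancestor of $X$ that avoids $M$. It is a proper ancestor of $X$, and it is not the whole tree. Its parent meets $M$, so all tokens of $\hat X$ are active.

The path from $u$ to $y$ in $T_i^t$ leaves $\hat X$ at a port $\hat p$. Every vertex served by $c$ is connected to $u$ in $T_i^t$, and hence to $\hat p$. Take $\hat c=(\hat X,\hat p)$. ∎

Applying Lemma 4.3 to $\langle u\rangle$ shows that every affected vertex $u\notin F$ is served by an active token. The next lemma is the key step.

**Lemma 4.4.** *Let $(u,v)$ be a usable link with affected ends. If $a$ and $b$ are active tokens that serve $u$ and $v$, respectively, then $a\sim b$.*

*Proof.* We first note a consequence that will be used within the induction.

> **(∗)** Let $K=K^*(y)$ have level $j$, for an unaffected vertex $y$. Suppose the lemma holds for all links whose two ends have level above $j$. Then all active tokens that serve vertices of $\partial K\setminus F$ are connected in $\Gamma_Q^t$.

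Indeed, the vertices of $\partial K\setminus F$ are affected by Lemma 4.2, so each is served by an active token. They all have level above $j$. Since $K$ avoids $Q\supseteq F$, Lemma 3.2(b) connects them by usable links. Applying the lemma to these links, and to the trivial links at these vertices, gives (∗).

Now let $i=\ell(u)\le i'=\ell(v)$. We use downward induction on $i$ and, for fixed $i$, upward induction on $\mathrm{depth}(a)+\mathrm{depth}(b)$. We may assume $a\ne b$.

The link gives an edge $ab$ of $\Gamma$ of value at most $t$. Let $\Phi$ consist of the tokens that are not clean and the names that are hit by time $t$. The edge $ab$ avoids $\Phi$. By Lemma 2.1, $\Gamma'$ has a path
$$a=c_0,\ c_1,\ \dots,\ c_r=b$$
within the part of $ab$. Its tokens are clean, its edges have value at most $t$, and their links are usable. Each edge joins a token of the type of $a$ to a token of the type of $b$.

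*The tokens of level $i'$ on this path are affected.* The vertices served by any one token of the path lie in a single $i'$-component. By Lemma 3.2(c) and (C1), so do the two ends of each link on the path. Thus all vertices served by $c_0,\dots,c_r$ lie in the same $i'$-component. This component is the affected cluster $K_t(v)$, and it is the own cluster of each of its level-$i'$ vertices.

The tokens $c_0$ and $c_r$ are affected and active, so $\hat c_0=a$ and $\hat c_r=b$. It remains to connect the lifts of successive affected tokens on the path. There are two cases.

**Case 1: $c_h$ and $c_{h+1}$ are both affected.** If both are active, the edge between them belongs to $\Gamma_Q^t$. Otherwise, $\hat c_h$ and $\hat c_{h+1}$ serve the ends of the same usable link, and these ends are affected and have levels $i$ and $i'$. The depths of the two lifts sum to less than $\mathrm{depth}(a)+\mathrm{depth}(b)$. By induction, $\hat c_h\sim\hat c_{h+1}$.

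**Case 2: $c_h$ is unaffected.** Then $0<h<r$, the level of $c_h$ is $i<i'$, and its two neighbors on the path have level $i'$ and are affected. Let $(u_1,v_1)$ and $(u_2,v_2)$ be the links of the two path edges at $c_h$, where $c_h$ serves $u_1$ and $u_2$.

The vertices $u_1$ and $u_2$ have the same unaffected own cluster. Put $K=K^*(u_1)=K^*(u_2)$, and let $j\ge i$ be its level. By Lemma 3.2(c), $v_1,v_2\in\overline K$. Both vertices are affected, so (C1) and Lemma 4.2 place them in $\partial K$. They lie in clean pieces, so they are outside $F$.

Since $j\ge i$, the induction hypothesis allows us to apply (∗). It gives $\hat c_{h-1}\sim\hat c_{h+1}$. ∎

**Completing the Proof of Theorem 4.1.** Let $s,s'\in Q\setminus F$ be joined by a path in $G^t-F$. Both are affected. Consider two successive affected vertices $u,v$ on this path.

If they are consecutive on the path, the edge between them is a usable link. Otherwise, let $y$ be the vertex after $u$, and let $K=K^*(y)$ have level $j$. Every $G^t$-neighbor of a vertex of $K\cap V_{\le j}$ lies in $K\cap V_{\le j}$ or in $\partial K$. By Lemma 4.2, the vertices strictly between $u$ and $v$ therefore lie in $K\cap V_{\le j}$, and $u,v\in\partial K\setminus F$.

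By Lemma 4.4 in the first case and (∗) in the second, every active token serving $u$ is connected in $\Gamma_Q^t$ to every active token serving $v$. Following the path gives $\langle s\rangle\sim\langle s'\rangle$. Together with soundness, this proves Theorem 4.1. ∎

## 5 MSF Oracles

Let $\mathrm{cc}_F(t)$ be the number of components of $G^t-F$. For a function $g$ on $\{0,\dots,m\}$, define
$$\Lambda(g)=\sum_{t=1}^m w(e_t)\,\big(g(t-1)-g(t)\big).$$
The edge $e_t$ belongs to $\mathrm{MSF}(G-F)$ exactly when $\mathrm{cc}_F$ drops by one at time $t$. Hence $W(F)=\Lambda(\mathrm{cc}_F)$.

The map $\Lambda$ is linear. On the indicator of a nonempty time interval $[t_1,t_2)$ it equals $w(e_{t_2})-w(e_{t_1})$, where a term with index $0$ or $\infty$ is read as zero.

### 5.1 Counting Components at All Times

For a vertex $x$, let $Z_x$ consist of its neighbors along edges of $Y$ and all its anchors. Then $|Z_x|\le7L$. Put
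$$Z=\Big(\bigcup_{x\in F}Z_x\Big)\setminus F,\qquad Q=F\cup Z.$$
These sets do not depend on the time.

**Lemma 5.1.** *At every time $t$, the components of $G^t-F$ that avoid $Z$ correspond bijectively to the clusters $K$ with $\partial K\subseteq F$ and $K\cap Q=\emptyset$.*

*Proof.* Let $C$ be a component of $G^t-F$ that avoids $Z$. Let $v$ be a vertex of $C$ of highest level, say $i$, and put $K=K_t(v)$. Since $C$ is connected in $G^t[V_{\le i}]$, we have $C\subseteq K$.

Suppose $K$ contains some $x\in F$. By (C3), $T_i^t$ has a path from $v$ to $\alpha_i(x)$. If this path avoids $F$, then $\alpha_i(x)\in C\cap Z$. Otherwise, the vertex just before its first failed vertex is in $C\cap Z$. Both cases contradict the choice of $C$.

So $K$ avoids $F$. As $K$ is connected in $G^t$, we get $K=C$. In particular, $K\subseteq V_{\le i}$, and $\partial K$ is the neighbor set of $C$ in $G^t$, which is contained in $F$.

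Conversely, let $K$ be a level-$i$ cluster with $\partial K\subseteq F$ and $K\cap Q=\emptyset$. A vertex of $K$ above level $i$ would belong to $\partial K\subseteq F$, which is impossible. Thus $i$ is the highest level in $K$, so the vertex set of $K$ determines its level. All $G^t$-neighbors of $K$ outside $K$ lie in $\partial K\subseteq F$. Hence $K$ is a component of $G^t-F$ that avoids $Z$. ∎

Define three kinds of functions of $t$:

- $z(t)$ is the number of components of $G^t-F$ that meet $Z$.
- $A_S(t)$, for $|S|\le f$, is the number of clusters at time $t$ whose boundary is exactly $S$.
- $D(t)$ is the number of clusters at time $t$ that meet $Q$ and whose boundary is contained in $F$.

Lemma 5.1 gives
$$\mathrm{cc}_F=z-D+\sum_{S\subseteq F}A_S,\qquad\text{so}\qquad W(F)=\Lambda(z)-\Lambda(D)+\sum_{S\subseteq F}\Lambda(A_S).\tag{1}$$
The functions $A_S$ do not depend on the query. The other two terms have short descriptions.

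**Lemma 5.2.** *From the labels of $Q$ given by Theorem 4.1, one can write $z$ and $D$ as sums of $\tilde O(|F|)$ interval indicators in $\tilde O(f^4)$ time.*

*Proof.* Order $Q$ arbitrarily, and count each component at its first vertex in this order. Empty minima are $\infty$.

A vertex $y\in Z$ contributes to $z$ during the interval
$$\Big[\,0,\ \min_{y'\in Z,\ y'<y}\beta_{G-F}(y,y')\Big).$$
Theorem 4.1 supplies these values.

For $D$, fix a level $i$ and a vertex $y\in Q$. Let $t_1$ be the first time at which the $i$-component of $y$ is a cluster. Let $t_2$ be the first time at which its boundary contains a vertex outside $F$. By (C2), the boundary only grows. So the pair $(i,y)$ contributes to $D$ during the possibly empty interval
$$\Big[\,t_1,\ \min\big\{t_2,\ \min_{y'\in Q,\ y'<y}\beta_{H_i}(y,y')\big\}\Big).$$

The history of $y$ contains $t_1$. It also determines $t_2$, since any $f+1$ boundary vertices include one outside $F$. Finally, $\beta_{H_i}(y,y')$ is the first time by which $y$ and $y'$ have acquired a common level-$i$ name, and this can be read from their histories. ∎

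**Lemma 5.3.** *The functions $A_S$ are sums of at most $2(f+1)nL$ interval indicators in total.*

*Proof.* Fewer than $2n$ vertex sets ever occur as $i$-components for a given $i$. While one of them is a component, its boundary only grows. So it takes at most $f+1$ values of size at most $f$, each during one interval. ∎

These intervals are found during the sweeps, because a sample of size at most $f$ is the entire boundary.

### 5.2 Proof of Theorem 1.2

**Construction.** The oracle stores:

- the labels of Theorem 4.1 and the sets $Z_x$;
- a trie of the sets $S$ with $A_S\not\equiv0$, each written as a sorted string;
- for each such $S$, the number $\Lambda(A_S)$ and the sorted list of steps of $A_S$;
- the forest $M=\mathrm{MSF}(G)$, with parent pointers and with its edge list and adjacency lists sorted by time;
- a dictionary that maps each stored time $t$ to $e_t$.

**Space and Preprocessing Time.** By Lemma 5.3, the trie takes $\tilde O(f^2n)$ space. The labels dominate both the space and the preprocessing time, giving $\tilde O(f^3n)$ and $\tilde O(f^2m+f^3n)$.

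**Bottleneck Queries.** Apply Theorem 4.1 with $Q=F\cup\{s,s'\}$. This takes $\tilde O(f^4)$ time.

**Weight Queries.** Compute $\Lambda(z)$ and $\Lambda(D)$ by Lemma 5.2. Then traverse the trie along the vertices of $F$ in sorted order. Each attempted step corresponds to a distinct subset of $F$, so the traversal takes $O(2^{|F|}\log n)$ time. Equation (1) now gives $W(F)$.

**Replacement Queries.** After the same computation, (1) lets us evaluate $\mathrm{cc}_F(t)$ for any $t$ in $\tilde O(2^{|F|})$ time.

Every edge of $M-F$ belongs to $\mathrm{MSF}(G-F)$, since its ends are not connected by earlier edges even in $G$. So the number of replacement edges among $e_1,\dots,e_t$ is
$$r(t)=n-|F|-\mathrm{cc}_F(t)-|E(M^t-F)|.$$
The last term takes $\tilde O(|F|+1)$ time to compute. We use binary search in the edge list of $M$ and in the adjacency lists of $F$. The parent pointers identify edges with both ends in $F$, which would otherwise be subtracted twice.

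The function $r$ is nondecreasing, so binary search finds each of its steps with $O(\log n)$ evaluations. At such a step, $\mathrm{cc}_F$ changes, and hence so does some term of (1). The time of the step is therefore a stored time, and the dictionary returns the edge. ∎

## 6 MSF Weight Labels

In (1), the terms $\Lambda(z)$ and $\Lambda(D)$ already depend only on short labels. It remains to distribute the numbers $\Lambda(A_S)$ among the vertices. For this we use the split into low-degree and high-degree vertices from the vertex cut labels of [JPP25], applied to the hypergraph of boundaries.

**Distributing the Table.** Let $\mathcal B$ be the family of nonempty sets $S$ with $A_S\not\equiv0$. By Lemma 5.3, $|\mathcal B|\le N:=2(f+1)nL$. Call a vertex *busy* if it belongs to more than $fN^{1-1/f}$ members of $\mathcal B$. Every member has size at most $f$, so at most $N^{1/f}$ vertices are busy.

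Assign each $S\in\mathcal B$ to one of its vertices, choosing a vertex that is not busy whenever possible. A vertex that is not busy receives at most $fN^{1-1/f}$ sets.

A busy vertex $x$ receives only sets of busy vertices. Such a set is determined by an $(f-1)$-tuple of busy vertices, obtained by listing its other members and padding with $x$. So $x$ receives at most $N^{(f-1)/f}$ sets.

**The Labels.** The label of $x$ stores:

1. the identifiers and bottleneck labels of $x$ and of all vertices of $Z_x$;
2. the number $\Lambda(A_\emptyset)$;
3. the pair $(S,\Lambda(A_S))$ for every $S$ assigned to $x$.

The first item has $\tilde O(f^3)$ bits, and each pair has $O(f\log n)$ bits. The total is $\tilde O(f^3n^{1-1/f})$ bits.

**Answering Queries.** The labels of $F$ contain the bottleneck labels of all of $Q$, so Lemma 5.2 gives $\Lambda(z)$ and $\Lambda(D)$. Every $S\in\mathcal B$ with $S\subseteq F$ appears in exactly one label of $F$. The decoder can therefore evaluate (1). This proves Theorem 1.4. ∎
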